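\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\frd}{{\mathfrak d}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\fru}{{\mathfrak u}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\fry}{{\mathfrak y}}
\newcommand{\frz}{{\mathfrak z}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Full faithfulness of the functors $\cF^G_P$]
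{A short proof of the full faithfulness of the functors $\cF^G_P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a split reductive $p$-adic group $G$. We give an
elementary proof of Orlik's theorem that the Orlik--Strauch functor $\cF^G_P$ is fully
faithful on $\cO^\frp_\alg$. The module $M$ is recovered as the space of vectors in the
dual of $\cF^G_P(M)$ on which a Borel subgroup acts algebraically. The proof uses only
Taylor expansion and the Bruhat decomposition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{OS} Orlik and Strauch attached a locally analytic representation $\cF^G_P(M)$ of
a split reductive $p$-adic group $G$ to each object $M$ of $\cO^\frp_\alg$, the part of
the parabolic BGG category with algebraic weights. The subject of this note is the
following theorem of Orlik \cite[Theorem 1]{O}. It was preceded by work of Morita
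\cite{Mo} on ${\rm SL}_2$ and by the thesis of F\'eaux de Lacroix \cite{F}.

\vskip8pt
{\bf Theorem 1.} {\it Let $M_1,M_2\in\cO^\frp_\alg$. Then $h\mapsto\cF^G_P(h)$ is a bijection
$$\Hom_{\cO^\frp_\alg}(M_1,M_2)\longrightarrow\Hom_G(\cF^G_P(M_2),\cF^G_P(M_1)).$$}

Orlik's proof starts from the $\fru_P$-invariants in the dual of $\cF^G_P(M)$ for simple
$M$. These are computed, following Orlik--Schraen \cite{OSch} and Breuil \cite{Br1}, in
Banach completions of the distribution algebra, using the main steps of the irreducibility
theorem of Orlik and Strauch. An induction on the length extends the computation to all
modules, and Theorem 1 then follows from a d\'evissage of $M_1$ involving Yoneda
extensions.

We deduce Theorem 1 in a few lines from the next statement, which we prove directly from
the definition of the functor and for all $M$ at once. Let $B\subset P$ be a Borel
subgroup. Call a vector {\it $B$-algebraic} if it lies in a finite-dimensional algebraic
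$B$-subrepresentation.

\vskip8pt
{\bf Theorem 2.} {\it For every $M\in\cO^\frp_\alg$, evaluation at $1\in G$ identifies $M$
with the space of $B$-algebraic vectors in the continuous dual $\cF^G_P(M)'$.}
\vskip8pt

The reason is as follows. Elements of $\cF^G_P(M)$ are local objects on $G/P$, and they are
locally limits of polynomial ones. Given a $B$-algebraic form $\mu$ and a polynomial
section $a$ on a chart, consider $\psi\mapsto\mu(\psi a)$ for locally constant $\psi$. A
vector which is both smooth and algebraic is invariant, and this forces the linear form
just defined to be invariant. On a largest Bruhat cell in the support it is therefore a
Haar measure which is fixed by the torus. Such a measure is zero unless the cell is a
point. So $\mu$ is concentrated at the base point, where it is determined by its weight
components. Distribution algebras, the exactness of $\cF^G_P$, and the structure of simple
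modules play no role, and there is no restriction on $p$.

Both tools are known. The analysis of equivariant distributions cell by cell goes back to
Bruhat \cite{Bru}. For the trivial module our argument is the familiar one from the smooth
theory, see Bernstein--Zelevinsky \cite{BZ} and Casselman \cite{Ca}. Approximation by
locally polynomial sections on the big cell is an idea of Emerton \cite{Em}, which Breuil
\cite{Br2} applied to the representations of Orlik and Strauch. We prove the little that
we need of both. Our contribution is to combine them through Lemma \ref{invariance}, which
reduces the question for arbitrary $M$ to one about locally constant functions.

As an application we determine the homomorphisms between representations attached to two
different parabolic subgroups. We do not discuss the further results of \cite{O}, on
smooth coefficients and adjunction. For Ext-groups of Orlik--Strauch representations of
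${\rm GL}_n$ we refer to Breuil--Qian \cite{BQ}.

\vskip8pt
{\it Notation and conventions.} Let $L\subset K$ be finite extensions of ${\mathbb Q}_p$.
We fix a split connected reductive group $\bf G$ over $L$ and subgroups
${\bf T}\subset{\bf B}\subset{\bf P}$, namely a split maximal torus, a Borel subgroup and a
parabolic subgroup. Groups of $L$-points are written $G,T,B,P$, and Lie algebras are
written in Gothic letters. The unipotent radical of $B$ is $U_B$, and that of the parabolic
subgroup opposite to $P$ is $U^-$. We put $X=G/P$, with base point $x_0$.

Representations, functions and enveloping algebras have coefficients in $K$. A prime
denotes the continuous dual, and $\Hom_G$ consists of continuous maps. We write $C^{an}$
for locally analytic functions and $C_c^\infty$ for locally constant functions with compact
support. A representation of $H={\bf H}(L)$ is {\it algebraic} if it is a union of
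finite-dimensional subrepresentations coming from ${\bf H}_K$. If $\bf H$ is connected,
then a vector in such a representation which is fixed by an open subgroup of $H$ is killed
by the Lie algebra, and hence is fixed by $H$.

\section{A review of the functors \texorpdfstring{$\cF^G_P$}{F}}

\subsection{The category \texorpdfstring{$\cO^\frp_\alg$}{O}}

The objects of $\cO^\frp_\alg$ are the finitely generated $U(\frg)$-modules $M$ which are
locally $\frp$-finite and are direct sums of weight spaces $M_\lambda$ with
$\lambda\in X^*({\bf T})$. Each $M_\lambda$ is finite-dimensional, and only finitely many
weights of $M$ lie above a given one \cite[1.1]{H}. The action of $\frp$ integrates to an
algebraic action of $P$ \cite[3.2]{OS}. Since $\bf P$ is connected, all morphisms of
$\cO^\frp_\alg$ are $P$-equivariant, and $q(\frx m)=(\Ad(q)\frx)(qm)$ for $q\in P$,
$\frx\in\frg$, $m\in M$.

\subsection{The representation \texorpdfstring{$\cF^G_P(M)$}{F(M)}}

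Choose a finite-dimensional $P$-stable subspace $W\subset M$ generating $M$, and let $\frd$
be the kernel of $U(\frg)\otimes_{U(\frp)}W\to M$. Let $R$ denote the right regular action
of $G$ and of $U(\frg)$ on $C^{an}(G,K)$. The induced representation $\Ind^G_P(W')$
consists of the locally analytic maps $f:G\to W'$ whose components $f_m(g)=f(g)(m)$ satisfy
$R_qf_m=f_{qm}$ for $q\in P$ and $m\in W$. The group $G$ acts by left translation. By
definition, $\cF^G_P(M)$ is the closed subrepresentation of those $f$ for which the map
$\frz\otimes m\mapsto R_\frz f_m$ vanishes on $\frd$.

This says that $m\mapsto f_m$ extends $\frg$-linearly from $W$ to $M$. Thus $\cF^G_P(M)$ is
the space of linear maps $M\to C^{an}(G,K)$, $m\mapsto f_m$, such that
\begin{equation}\label{system}
R_qf_m=f_{qm},\qquad R_\frx f_m=f_{\frx m}\qquad(q\in P,\ \frx\in\frg,\ m\in M).
\end{equation}
In these terms the functor sends $h:M_1\to M_2$ to the map given by
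$(\cF^G_P(h)f)_m=f_{h(m)}$.

For $m\in M$ define the linear form $\ev_m(f)=f_m(1)$. It is continuous, being a finite sum
of derivatives at $1$ of components of $f:G\to W'$. For $q\in P$ we have
$(q\,\ev_m)(f)=f_m(q)=f_{qm}(1)$. So we obtain a $P$-equivariant map
$$\ev:M\longrightarrow\cF^G_P(M)'.$$

\subsection{Supports}\label{supports}

Any locally analytic section of $G\to X$ identifies $\Ind^G_P(W')$ topologically with
$C^{an}(X,W')$, cf.\ \cite[\S4]{F}. Consequently, multiplication by a locally constant
function on $X$ is continuous on $\Ind^G_P(W')$. Likewise, for a compact open subset
$C\subset U^-$, extension by zero from $CP$ gives a continuous map
$C^{an}(C,W')\to\Ind^G_P(W')$.

Multiplication by locally constant functions on $X$ preserves the equations \eqref{system},
and hence preserves $\cF^G_P(M)$. The {\it support} of $f\in\cF^G_P(M)$ is the smallest
closed subset of $X$ outside of which all $f_m$ vanish. The {\it support} of a subspace
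$E\subset\cF^G_P(M)'$ is the complement of the union of all open sets $O\subset X$ such that
$E$ kills every $f$ supported in $O$. As $X$ is compact and totally disconnected, a finite
partition of unity shows that $E$ kills every $f$ with $\supp f\cap\supp E=\emptyset$.
Clearly $\supp(gE)=g\supp E$ for $g\in G$.

\section{Algebraic vectors in the dual of \texorpdfstring{$\cF^G_P(M)$}{F(M)}}

Throughout this section we fix $M\in\cO^\frp_\alg$.

\subsection{Polynomial sections}

Let $A=\bigoplus_\lambda M_\lambda'$ be the graded dual of $M$, with the contragredient
actions of $T$ and $\frg$. Root vectors of $\fru^-$ map $M'_\lambda$ into spaces
$M'_\kappa$ with $\kappa>\lambda$. Hence $\fru^-$ acts locally nilpotently, and $A$ is an
algebraic representation of $TU^-$.

Let $Y=U^-x_0\cong U^-$ be the big cell in $X$. For $\xi\in A$ define functions on the open
subset $U^-P$ of $G$ by
$$a^\xi_m(uq)=(u^{-1}\xi)(qm)\qquad(u\in U^-,\ q\in P,\ m\in M).$$
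They satisfy \eqref{system} on $U^-P$. The first equation is clear, and it implies the
second for $\frx\in\frp$. At a point $u\in U^-$ the second equation also holds for
$\frx\in\fru^-$, since
$$(R_\frx a^\xi_m)(u)=-(\frx u^{-1}\xi)(m)=(u^{-1}\xi)(\frx m).$$
So it holds at $u$ for all $\frx\in\frg$. It then holds at $uq$, because
$$(R_\frx a^\xi_m)(uq)=(R_{\Ad(q)\frx}\,a^\xi_{qm})(u)=a^\xi_{q(\frx m)}(u)
=a^\xi_{\frx m}(uq).$$

For $\psi\in C_c^\infty(Y)$ the product $\psi a^\xi$, extended by zero, is therefore an
element of $\cF^G_P(M)$. The defining formula gives
\begin{align}
g(\psi a^\xi)&=(g\psi)\,a^{g\xi}\qquad(g\in TU^-),\label{equivariance}\\
\ev_m(\psi a^\xi)&=\psi(x_0)\,\xi(m).\label{value}
\end{align}
By \eqref{value}, the map $\ev$ is injective.

\begin{lemma}\label{density}
Every $f\in\cF^G_P(M)$ with support in $Y$ lies in the closed linear span of the elements
$\psi a^\xi$, where $\psi\in C_c^\infty(Y)$ and $\xi\in A$.
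\end{lemma}

\begin{proof}
The closed span is stable under $U^-$, which acts transitively on $Y$. Using a partition of
unity, we are reduced to the following claim: for any $f\in\cF^G_P(M)$, the closed span
contains $\psi f$ for all locally constant $\psi$ supported sufficiently close to $x_0$.

Let $\fry_1,\dots,\fry_d$ be a basis of $\fru^-$ consisting of root vectors. We use the
coordinates $u(s)=\exp(s_1\fry_1)\cdots\exp(s_d\fry_d)$ on $U^-$, and write
$\fry^n=\fry_1^{n_1}\cdots\fry_d^{n_d}$ for $n\in{\mathbb N}^d$. Let $m$ run through a
basis of $W$ consisting of weight vectors. By \eqref{system} and Taylor's formula, there is
a polydisc $D$ around $0$ on which we have the convergent expansions
$$f_m(u(s))=\sum_n f_{\fry^nm}(1)\,\frac{s^n}{n!}.$$
Let $\xi_\lambda\in M'_\lambda$ be the restriction to $M_\lambda$ of the linear form
$v\mapsto f_v(1)$. The same formula, applied to the polynomial
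$a^{\xi_\lambda}_m(u(s))$, gives
$$a^{\xi_\lambda}_m(u(s))=\sum_n\xi_\lambda(\fry^nm)\,\frac{s^n}{n!}.$$
Each $\fry^nm$ is a weight vector. So the second sum consists of exactly those terms of the
first for which $\fry^nm$ has weight $\lambda$. Thus $f=\sum_\lambda a^{\xi_\lambda}$ on
$u(D)$ is a regrouping of the Taylor series. It converges in the Gauss norm, and hence in
$C^{an}(u(D),W')$. By \ref{supports} we get $\psi f=\sum_\lambda\psi a^{\xi_\lambda}$ in
$\cF^G_P(M)$ for all $\psi\in C_c^\infty(u(D)x_0)$.
\end{proof}

\subsection{Bruhat cells}\label{cells}

For $w$ in the normalizer of $T$ we put
$$C_w=Bwx_0,\qquad Y_w=wY,\qquad N_w=U_B\cap wU^-w^{-1}.$$
We use the Bruhat decomposition in the following form, see \cite[\S\S14, 21]{Bo}. The cells
$C_w$ are the finitely many $B$-orbits in $X$, and distinct cells lie in distinct
$\bf B$-orbits of ${\bf G}/{\bf P}$. The map $n\mapsto nwx_0$ is a homeomorphism
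$N_w\to C_w$, and $C_w$ is closed in the open chart $Y_w$. The only cell of dimension zero
is $\{x_0\}$.

Choose $t_w\in T$ with $|\alpha(t_w)|<1$ for all roots $\alpha$ of $wU^-w^{-1}$.
Conjugation by the powers of $t_w$ shrinks every compact subset of $wU^-w^{-1}$ to the
identity. In particular $t_w^ky\to wx_0$ for each $y\in Y_w$, so every cell which meets
$Y_w$ has $wx_0$ in its closure. The boundary of an algebraic orbit consists of orbits of
smaller dimension. Therefore
\begin{equation}\label{larger}
\text{every cell other than $C_w$ which meets $Y_w$ has dimension $>\dim C_w$.}
\end{equation}

Now let $E\subset\cF^G_P(M)'$ be a finite-dimensional algebraic $B$-subrepresentation. For
$\mu\in E$ and $\xi\in A$ consider the linear form
$$\Lambda^w_{\mu,\xi}:C_c^\infty(Y_w)\longrightarrow K,\qquad
\psi\longmapsto\mu(\psi\cdot wa^\xi),$$
where $\psi\cdot wa^\xi$ stands for $w\big((w^{-1}\psi)\,a^\xi\big)$.

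\begin{lemma}\label{invariance}
The form $\Lambda^w_{\mu,\xi}$ is invariant under $H=TN_w$.
\end{lemma}

\begin{proof}
Let $A_0\subset A$ be a finite-dimensional $TU^-$-stable subspace containing $\xi$. The
group $H$ is connected as an algebraic group. It acts algebraically on $E$, because
$H\subset B$. It also acts algebraically on $A_0$, through $g\mapsto w^{-1}gw\in TU^-$. By
\eqref{equivariance} the map
$$\Phi:C_c^\infty(Y_w)\longrightarrow(E\otimes A_0)',\qquad
\Phi(\psi)(\nu\otimes\eta)=\nu(\psi\cdot wa^\eta),$$
is $H$-equivariant. Every $\psi$ is fixed by an open subgroup of $H$, so the same is true
of $\Phi(\psi)$. Since the target is algebraic, $\Phi(\psi)$ is fixed by all of $H$. Hence
$\Phi(g\psi)=\Phi(\psi)$ for $g\in H$.
\end{proof}

\begin{prop}\label{point}
The support of $E$ is contained in $\{x_0\}$.
\end{prop}

\begin{proof}
The support $S$ of $E$ is $B$-stable, so it is a union of cells. Suppose that
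$S\not\subset\{x_0\}$, and let $C_w\subset S$ be a cell of maximal dimension. Then
$N_w\neq1$, and $S\cap Y_w=C_w$ by \eqref{larger}.

Let $\Lambda=\Lambda^w_{\mu,\xi}$ with $\mu\in E$ and $\xi\in A$. If
$\psi\in C_c^\infty(Y_w)$ vanishes on $C_w$, then its support is disjoint from $S$, so that
$\Lambda(\psi)=0$. Thus $\Lambda$ factors through the surjective restriction map
$$C_c^\infty(Y_w)\longrightarrow C_c^\infty(C_w)=C_c^\infty(N_w).$$
By Lemma \ref{invariance}, the resulting form on $C_c^\infty(N_w)$ is invariant under left
translation by $N_w$ and under conjugation by $T$.

Let $N_0$ be any compact open subgroup of $N_w$. For a large power $t$ of $t_w$, the group
$tN_0t^{-1}$ is a subgroup of $N_0$ of finite index $r>1$. The two invariance properties
give, for the characteristic functions,
$$\Lambda({\bf 1}_{N_0})=r\,\Lambda({\bf 1}_{tN_0t^{-1}})=r\,\Lambda({\bf 1}_{N_0}).$$
As $K$ has characteristic zero, $\Lambda({\bf 1}_{N_0})=0$. The left translates of the
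functions ${\bf 1}_{N_0}$ span $C_c^\infty(N_w)$, so $\Lambda=0$.

This holds for all $\mu$ and $\xi$. By Lemma \ref{density}, translated by $w$, the space
$E$ kills every $f$ supported in $Y_w$. This contradicts $C_w\subset S$.
\end{proof}

\subsection{Recovering the module}

We can now prove Theorem 2.

\begin{thm}\label{algebraic}
The map $\ev$ is an isomorphism of $M$ onto the space of $B$-algebraic vectors in
$\cF^G_P(M)'$.
\end{thm}

\begin{proof}
We have seen that $\ev$ is injective and $P$-equivariant, so its image consists of
$B$-algebraic vectors. Conversely, let $E$ be as in \ref{cells}. It is spanned by
$T$-eigenvectors, so it suffices to consider $\mu\in E$ of some weight
$\lambda\in X^*({\bf T})$.

By Proposition \ref{point}, $\mu(\psi a^\xi)$ vanishes if $\psi(x_0)=0$. So there is a
linear form $c$ on $A$ with
$$\mu(\psi a^\xi)=\psi(x_0)\,c(\xi)\qquad(\psi\in C_c^\infty(Y),\ \xi\in A).$$
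For $\xi\in M'_\kappa$ and $t\in T$, equation \eqref{equivariance} gives
$c(\xi)=\lambda(t)\kappa(t)^{-1}c(\xi)$. Hence $c$ vanishes on $M'_\kappa$ for
$\kappa\neq\lambda$. Since $M_\lambda$ is finite-dimensional, there is an
$m\in M_\lambda$ with $c(\xi)=\xi(m)$ for all $\xi\in A$.

By \eqref{value} and Lemma \ref{density}, the forms $\mu$ and $\ev_m$ agree on all $f$
supported in $Y$. Both vanish on all $f$ supported in $X\setminus\{x_0\}$. Every element of
$\cF^G_P(M)$ is a sum of two elements of these kinds, so $\mu=\ev_m$.
\end{proof}

\begin{exam}
Let $G={\rm SL}_2(L)$, $P=B$, and let $M$ be the trivial module. Then $\cF^G_B(M)$ is the
space of locally constant functions on ${\mathbb P}^1(L)$. All of its dual is killed by
$\frg$, and evaluation at the second fixed point of $T$ is $T$-invariant. So in Theorem
\ref{algebraic} the group $B$ can be replaced neither by its Lie algebra nor by $T$.
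Integrating $f-f(x_0)$ over the open cell against a Haar measure gives a $B$-eigenvector
outside $\ev(M)$. Its eigencharacter is smooth and non-trivial, so it is not algebraic.
\end{exam}

\section{Full faithfulness}\setcounter{subsection}{1}\setcounter{equation}{0}

\begin{thm}\label{main}
Let $M_1,M_2\in\cO^\frp_\alg$. Every continuous $G$-homomorphism
$\phi:\cF^G_P(M_2)\to\cF^G_P(M_1)$ equals $\cF^G_P(h)$ for a unique
$h\in\Hom_{\cO^\frp_\alg}(M_1,M_2)$.
\end{thm}

\begin{proof}
The map $M_1\to\cF^G_P(M_2)'$, $m\mapsto\ev_m\circ\phi$, is $B$-equivariant, so its image
consists of $B$-algebraic vectors. By Theorem \ref{algebraic} there is a unique linear map
$h:M_1\to M_2$ with
$$\ev_m\circ\phi=\ev_{h(m)}\qquad(m\in M_1).$$
Applying both sides to $g^{-1}f$, for $f\in\cF^G_P(M_2)$ and $g\in G$, we see that this
condition is equivalent to
\begin{equation}\label{formula}
\phi(f)_m=f_{h(m)}\qquad\text{for all $f$ and $m$.}
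\end{equation}
For $\frx\in\frg$ it follows from \eqref{system} that
$$f_{h(\frx m)}=\phi(f)_{\frx m}=R_\frx\,\phi(f)_m=R_\frx f_{h(m)}=f_{\frx h(m)}.$$
Since $\ev$ is injective, $h(\frx m)=\frx h(m)$. So $h$ is a morphism in $\cO^\frp_\alg$,
and \eqref{formula} says that $\phi=\cF^G_P(h)$.
\end{proof}

This proves Theorem 1.

\section{Applications}

\subsection{The essential image}

Let $\cF^P_\alg$ be the full subcategory of locally analytic $G$-representations which are
isomorphic to some $\cF^G_P(M)$. By Theorem \ref{main} it is anti-equivalent to
$\cO^\frp_\alg$. This gives the consequences drawn in \cite{O}. The category $\cF^P_\alg$
is abelian, the functor $\cF^G_P$ interchanges projective and injective objects, and for
all $i\geq0$
$$\Ext^i_{\cO^\frp_\alg}(M_1,M_2)\cong\Ext^i_{\cF^P_\alg}(\cF^G_P(M_2),\cF^G_P(M_1)).$$

\subsection{Two parabolic subgroups}

Theorem \ref{algebraic} involves only the action of $B$. We may therefore use different
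parabolic subgroups for the source and the target.

\begin{cor}
Let $P$ and $Q$ be parabolic subgroups containing $B$, and let $M_1\in\cO^\frq_\alg$ and
$M_2\in\cO^\frp_\alg$. Then
$$\Hom_G(\cF^G_P(M_2),\cF^G_Q(M_1))\cong
\begin{cases}\Hom_{U(\frg)}(M_1,M_2)&\text{if }Q\subset P,\\ 0&\text{otherwise.}\end{cases}$$
\end{cor}

\begin{proof}
The proof of Theorem \ref{main} shows that every $\phi$ is given by \eqref{formula} for a
unique $\frg$-linear map $h:M_1\to M_2$. If $h\neq0$, then
$\{\ev_m\circ\phi\mid m\in M_1\}=\ev(h(M_1))$ is a non-zero $Q$-stable subspace of
$\cF^G_P(M_2)'$ with support $\{x_0\}$. Hence $Q$ fixes $x_0$, which means that
$Q\subset P$.

Conversely, let $Q\subset P$. Then every $\frg$-linear $h$ is $Q$-equivariant, so
\eqref{formula} defines a $G$-homomorphism. It is continuous, as one sees by choosing the
generating subspaces $W_i\subset M_i$ with $h(W_1)\subset W_2$.
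\end{proof}

\end{document}
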